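\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\KK}{K^{(2)}_0}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Cone}{Cone}\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Gl}{Gl}\DeclareMathOperator{\Sat}{Sat}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title{Zariski descent and secondary $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
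We show that secondary $K$-theory does not satisfy Zariski descent, even
rationally and even on a normal affine surface. We also prove a
Mayer--Vietoris relation for squares of smooth and proper categories.
Over a regular scheme it implies that clutching of geometric categories
is additive, and that locally derived equivalent families differ by a
nilpotent class.
\end{abstract}

\maketitle

\section{Introduction}

We study the behaviour of the \emph{secondary Grothendieck ring} $\KK(S)$
of a scheme $S$ under open coverings. This ring is generated by the
classes of saturated (that is, smooth and proper) $S$-linear categories,
with a relation $[\cC]=[\cA]+[\cB]$ for each $S$-linear semiorthogonal
decomposition $\cC=\langle\cA,\cB\rangle$. The product is the tensor
product. Over a field the construction goes back to Bondal, Larsen and
Lunts [BLL]. To\"en and Vezzosi [TV] proposed it as a categorical
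analogue of the $K$-theory of schemes, and it is $\pi_0$ of a spectrum
$K^{(2)}(S)$ [HSS].

Ordinary $K$-theory satisfies Zariski descent on all noetherian schemes,
singular or not [TT]. Saturated categories, like perfect complexes, can
be glued from open coverings [To]. So one may ask whether $K^{(2)}$
satisfies Zariski descent. We show that it does not. On the affine Cayley
cubic surface there is a class $x\in\KK(S)$ of infinite order which
vanishes on both members of an open covering and satisfies $x^2=2x$
(Theorem \ref{thm:cayley}). In fact no Zariski sheaf of spectra has
$\KK$ as its $\pi_0$, compatibly with the classes of categories
(Corollary \ref{cor:nodescent}).

The failure comes from equivalences over an open subset which do not
extend to functors over $S$. When such extensions exist, the expected
relations hold. Suppose that $S=U\cup V$ and that
\begin{equation}\label{square}
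\begin{CD}
\cA @>f>> \cB\\
@VgVV @VVg'V\\
\cC @>f'>> \cD
\end{CD}
\end{equation}
is a commutative square of saturated categories, in which the horizontal
functors are equivalences over $U$ and the vertical ones are equivalences
over $V$. We prove that the category glued from $\cA$ and $\cD$ along the
diagonal of the square is also glued from $\cB$ and $\cC$
(Theorem \ref{thm:exchange}). Hence
$$[\cA]+[\cD]=[\cB]+[\cC].$$
None of the four functors has to be fully faithful.

Over a regular scheme the extensions exist for categories of geometric
origin. For these we obtain the Mayer--Vietoris boundary homomorphism
(Theorem \ref{thm:boundary}). We also prove that two smooth proper
families which are derived equivalent over each of $n$ open sets covering
$S$ differ by a class whose $n$-th power is zero
(Theorem \ref{thm:nil}). These results fall short of descent for regular
schemes, which we neither prove nor disprove.

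Several of the ideas used here have appeared before. Gluing of categories
along a bimodule is treated in [KL]. Orlov [Or] produced unexpected
second decompositions of glued categories, which he called Krull--Schmidt
partners. The three-term sequence in the proof of
Theorem \ref{thm:exchange} is a totalization of a square, of the kind
studied by Christ, Dyckerhoff and Walde [CDW]. Zariski locally trivial
Brauer classes on singular surfaces go back to Ojanguren [Oj]. Tabuada
[Ta1], [Ta2] used numerical invariants of noncommutative motives to
detect Brauer classes in $\KK$, and the invariant of
Lemma \ref{lem:rank} is of this kind.

\section{Gluing of saturated categories}

\subsection{Saturated categories}
Schemes are noetherian and separated. An \emph{$S$-category} is a small
idempotent complete stable $\infty$-category with an action of
$\Perf(S)$. All functors are exact and $S$-linear. We write $\Hom$ for
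mapping spectra, and $f^L,f^R$ for the left and right adjoints of $f$.
For an open subset $U\subset S$ put
$\cA_U=\cA\otimes_{\Perf(S)}\Perf(U)$. A functor $f$ is an
\emph{equivalence over $U$} if $f_U$ is an equivalence. Let $\Sat(S)$ be
the $\infty$-category of saturated $S$-categories.

We use the following known facts.

\begin{enumerate}
\item[(S1)] A functor between saturated $S$-categories has $S$-linear
left and right adjoints, and they commute with base change
([Pe], Sections 2 and 4).
\item[(S2)] The components of an $S$-linear semiorthogonal decomposition
of a saturated category are saturated and admissible. Conversely, an
$S$-category with such a decomposition into saturated admissible
subcategories is saturated ([Pe], Section 4).
\item[(S3)] The assignment $U\mapsto\Sat(U)$ is a Zariski sheaf of
$\infty$-categories, and so is $U\mapsto\cA_U$ for each $\cA\in\Sat(S)$
([To]; [Lu], Chapters 10 and 11). In particular, a functor which is an
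equivalence over $U$ and over $V$ is an equivalence over $U\cup V$.
\item[(S4)] If $X$ and $Y$ are smooth proper $S$-schemes, then
$\Perf(X)$ and $\Perf(Y)$ are saturated, and the functors
$\Perf(X)\to\Perf(Y)$ are exactly the integral transforms with kernels in
$\Perf(X\times_SY)$ ([BFN]; [Pe], Section 4).
\end{enumerate}

\subsection{The category glued along a functor}

\begin{defn}
Let $h:\cA\to\cD$ be a functor between saturated $S$-categories. The
\emph{glued category} $\Gl(h)$ is the $S$-category of triples $(a,d,u)$,
where $a\in\cA$, $d\in\cD$ and $u:ha\to d$.
\end{defn}

Morphisms from $(a,d,u)$ to $(a',d',u')$ form the spectrum
\begin{equation}\label{hom}
\fib\bigl(\Hom(a,a')\oplus\Hom(d,d')\longrightarrow\Hom(ha,d')\bigr),
\end{equation}
where the arrow is $(s,t)\mapsto u'\circ h(s)-t\circ u$. Define four
functors with values in $\Gl(h)$:
\begin{align*}
i(d)&=(0,d,0), & \gamma(a)&=(a,ha,\mathrm{id}),\\
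j(a)&=(a,0,0), & \delta(d)&=(h^Rd,d,\mathrm{counit}).
\end{align*}

\begin{lemma}\label{lem:glue}
Let $x=(a,d,u)$, and let $u^\sharp:a\to h^Rd$ be adjoint to $u$. Then
\begin{align*}
\Hom(x,i\,d')&=\Hom(\Cone u,d'), & \Hom(i\,d',x)&=\Hom(d',d),\\
\Hom(x,j\,a')&=\Hom(a,a'), & \Hom(j\,a',x)&=\Hom(a',\fib u^\sharp),\\
\Hom(x,\delta\,d')&=\Hom(d,d'), & \Hom(\gamma\,a',x)&=\Hom(a',a).
\end{align*}
The four functors are fully faithful. The category $\Gl(h)$ is saturated,
and $[\Gl(h)]=[\cA]+[\cD]$. For every open $U$ we have
$\Gl(h)_U\simeq\Gl(h_U)$.
\end{lemma}

\begin{proof}
The six formulas are special cases of \eqref{hom}. They show that the
four functors are fully faithful, that $i$ and $j$ have both adjoints,
and that $\Hom(i\,d,j\,a)=0$. Together with the exact triangle
\begin{equation}\label{tri}
i(d)\to(a,d,u)\to j(a)
\end{equation}
this gives a decomposition $\Gl(h)=\langle j\cA,i\cD\rangle$ with
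admissible components. So (S2) applies.

Formula \eqref{hom} also holds for the quasi-coherent complexes of
morphisms on $S$, and these commute with restriction to $U$. Hence the
natural functor $\Gl(h)_U\to\Gl(h_U)$ is fully faithful. Its image
contains $j\cA_U$ and $i\cD_U$, so it is an equivalence.
\end{proof}

\subsection{Exact sequences}

\begin{defn}
A sequence $\cB\xrightarrow{\Phi}\cG\xrightarrow{\Psi}\cC$ in $\Sat(S)$
is \emph{exact} if $\Phi$ and $\Psi^R$ are fully faithful and the kernel
of $\Psi$ is the essential image of $\Phi$.
\end{defn}

Recall that $\Psi^R$ is fully faithful if and only if $\Psi^L$ is. In the
next lemma we do not assume that $\Psi\Phi=0$ on all of $S$.

\begin{lemma}\label{lem:theta}
Let $\cB\xrightarrow{\Phi}\cG\xrightarrow{\Psi}\cC$ be functors between
saturated $S$-categories. Put $k=\Phi^L\Psi^R:\cC\to\cB$. There is a
functor $\Theta:\Gl(k)\to\cG$ which is an equivalence over every open
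subset over which the sequence is exact.
\end{lemma}

\begin{proof}
For $(c,b,v)\in\Gl(k)$ the morphism $v:\Phi^L\Psi^Rc\to b$ is adjoint to
a morphism $\Psi^Rc\to\Phi b$. Let $\Theta(c,b,v)$ be the cone of the
latter. By (S1) and Lemma \ref{lem:glue} this construction commutes with
restriction. So we may assume that the sequence is exact over $S$.

We have $\Theta i=\Phi$ and $\Theta j=\Psi^R[1]$. Call a pair $(x,y)$
good if $\Theta$ induces an equivalence on $\Hom(x,y)$. The pairs
$(i\,b,i\,b')$ and $(j\,c,j\,c')$ are good by assumption. The pairs
$(i\,b,j\,c)$ are good, since $\Hom(i\,b,j\,c)=0$ and
$$\Hom(\Phi b,\Psi^Rc)=\Hom(\Psi\Phi b,c)=0.$$
Next, $\Hom(\gamma\,c,i\,b)=0$. The object
$$\Theta\gamma(c)=\Cone(\Psi^Rc\to\Phi\Phi^L\Psi^Rc)$$
is killed by $\Phi^L$, because $\Phi$ is fully faithful. Thus
$\Hom(\Theta\gamma\,c,\Phi b)=0$, and the pairs $(\gamma\,c,i\,b)$ are
good. The triangle $i(kc)\to\gamma(c)\to j(c)$ now shows that the pairs
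$(j\,c,i\,b)$ are good. By \eqref{tri} all pairs are good, so $\Theta$ is
fully faithful.

Let $x\in\cG$. Since $\Psi^R$ is fully faithful, the fibre of
$x\to\Psi^R\Psi x$ is killed by $\Psi$. Hence it lies in the image of
$\Phi$. So $x$ is an extension of two objects in the image of $\Theta$,
and therefore lies in this image.
\end{proof}

\section{Squares of saturated categories}

\subsection{The Mayer--Vietoris relation}

\begin{thm}\label{thm:exchange}
Let \eqref{square} be a commutative square in $\Sat(S)$, and put
$h=g'f\simeq f'g$. Let $U,V\subset S$ be open subsets such that $f,f'$
are equivalences over $U$ and $g,g'$ are equivalences over $V$. Then
there are functors $k:\cC\to\cB$ and
$$\Theta:\Gl(k)\to\Gl(h)$$
such that $\Theta$ is an equivalence over $U\cup V$. In particular, if
$S=U\cup V$, then $[\cA]+[\cD]=[\cB]+[\cC]$ in $\KK(S)$.
\end{thm}

\begin{proof}
Consider the sequence $\cB\xrightarrow{\Phi}\Gl(h)\xrightarrow{\Psi}\cC$
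given by
\begin{align*}
\Phi(b)&=\bigl(f^Rb,\ g'b,\ g'ff^Rb\to g'b\bigr),\\
\Psi(a,d,u)&=\Cone\bigl(ga\to f'^Rd\bigr).
\end{align*}
The arrow in the first line is induced by the counit. The arrow in the
second line is adjoint to $u:f'ga\to d$. By Lemma \ref{lem:theta} and
(S3) it suffices to prove that this sequence is exact over $U$ and over
$V$. It commutes with restriction, and equivalent squares give equivalent
sequences.

Over $U$ the square is equivalent to one with $\cB=\cA$, $\cD=\cC$,
$f=f'=\mathrm{id}$ and $g=g'=h$. Then $\Phi=\gamma$ and
$\Psi(a,d,u)=\Cone u$. By Lemma \ref{lem:glue} both $\Phi$ and $\Psi^R=i$
are fully faithful. The kernel of $\Psi$ consists of the triples with $u$
invertible, which form the essential image of $\gamma$.

Over $V$ the square is equivalent to one with $\cC=\cA$, $\cD=\cB$,
$g=g'=\mathrm{id}$ and $f=f'=h$. Then $\Phi=\delta$ and
$\Psi(a,d,u)=\Cone u^\sharp$. By Lemma \ref{lem:glue} both $\Phi$ and
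$\Psi^L=j[-1]$ are fully faithful, hence so is $\Psi^R$. The kernel of
$\Psi$ consists of the triples with $u^\sharp$ invertible, which form the
essential image of $\delta$.

The last assertion follows from the formula for the class of a glued
category in Lemma \ref{lem:glue}.
\end{proof}

\subsection{Classes with supports}

\begin{defn}
For a closed subset $Z\subset S$ let $F_Z\subset\KK(S)$ be the set of
differences $[\cA]-[\cA']$ for which there is a functor $\cA\to\cA'$ that
is an equivalence over $S-Z$.
\end{defn}

The set $F_Z$ is an ideal. Indeed, one takes products of categories for
sums, adjoint functors for negatives, and tensor products for multiples.
Clearly $F_\emptyset=0$.

\begin{cor}\label{cor:supports}
For closed subsets $Z,Z'\subset S$ we have
$F_Z\cdot F_{Z'}\subset F_{Z\cap Z'}$.
\end{cor}

\begin{proof}
Let $p:\cA\to\cA'$ be an equivalence over $S-Z$, and let $q:\cB\to\cB'$
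be an equivalence over $S-Z'$. Apply Theorem \ref{thm:exchange} to the
square
$$\begin{CD}
\cA\otimes\cB @>p\otimes1>> \cA'\otimes\cB\\
@V1\otimes qVV @VV1\otimes qV\\
\cA\otimes\cB' @>p\otimes1>> \cA'\otimes\cB'.
\end{CD}$$
We get $([\cA]-[\cA'])([\cB]-[\cB'])=[\Gl(h)]-[\Gl(k)]$. The functor
$\Theta$ is an equivalence over $S-(Z\cap Z')$, so this class lies in
$F_{Z\cap Z'}$.
\end{proof}

\section{Clutching and descent}

\subsection{The clutching map}
Let $S=U\cup V$, $W=U\cap V$ and $\cC\in\Sat(S)$. Denote by $\Aut(\cC_W)$
the group of isomorphism classes of $W$-linear autoequivalences of
$\cC_W$. Given $\varphi\in\Aut(\cC_W)$, use (S3) to glue $\cC_U$ to
$\cC_V$ along $\varphi:(\cC_U)_W\to(\cC_V)_W$. Call the result
$\cC^\varphi$.

\begin{defn}
The \emph{clutching map} of $\cC$ is
$$\partial:\Aut(\cC_W)\to\KK(S),\qquad
\partial(\varphi)=[\cC^\varphi]-[\cC].$$
\end{defn}

Its values restrict to zero on $U$ and on $V$. Write $\Sat^\simeq$ for
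the presheaf of maximal $\infty$-groupoids of $\Sat$. By construction
there is a natural map $\Sat^\simeq\to\Omega^\infty K^{(2)}$ which sends
a category to its class.

\begin{lemma}\label{lem:descent}
Let $E$ be a presheaf of spectra on $S$ such that $\Omega^\infty E$ is a
Zariski sheaf, and let $c:\Sat^\simeq\to\Omega^\infty E$ be a map of
presheaves. Then $\varphi\mapsto c(\cC^\varphi)-c(\cC)$ is a homomorphism
from $\Aut(\cC_W)$ to $\pi_0E(S)$.
\end{lemma}

\begin{proof}
The covering gives cartesian squares of spaces for $\Sat^\simeq$ and for
$\Omega^\infty E$. The map $c-c(\cC)$ is a map between these squares which
takes the base point $\cC$ to $0$. The connecting map of the first square,
$$\Aut(\cC_W)=\pi_1(\Sat^\simeq(W),\cC_W)\to\pi_0\Sat^\simeq(S),$$
is $\varphi\mapsto\cC^\varphi$. By naturality the map in the statement is
the composite
$$\Aut(\cC_W)\to\pi_1E(W)\to\pi_0E(S).$$
The first arrow is a map of fundamental groups. The second is the
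connecting map of a cartesian square of infinite loop spaces. Both are
homomorphisms.
\end{proof}

\subsection{Regular schemes}
Call an $S$-category \emph{geometric} if it is equivalent to an
$S$-linear admissible subcategory of $\Perf(X)$ for a smooth proper
$S$-scheme $X$.

\begin{lemma}\label{lem:extend}
Let $S$ be regular, let $\cA,\cB$ be geometric $S$-categories, and let
$W\subset S$ be open. Then every functor $F:\cA_W\to\cB_W$ is isomorphic
to the restriction of a functor $\cA\to\cB$.
\end{lemma}

\begin{proof}
Choose admissible embeddings $\alpha:\cA\to\Perf(X)$ and
$\beta:\cB\to\Perf(Y)$. By (S4) the functor $\beta_WF\alpha_W^L$ has a
perfect kernel on the open subset $(X\times_SY)_W$. Extend this kernel to
a bounded complex with coherent cohomology on $X\times_SY$. The scheme
$X\times_SY$ is regular, so the extension is perfect. Let
$G:\Perf(X)\to\Perf(Y)$ be the corresponding functor. Then
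$\beta^LG\alpha$ restricts to
$\beta_W^L\beta_WF\alpha_W^L\alpha_W\simeq F$.
\end{proof}

\begin{thm}\label{thm:boundary}
Let $S=U\cup V$ be regular and let $\cC$ be a geometric $S$-category.
Then the clutching map $\partial:\Aut(\cC_W)\to\KK(S)$ is a group
homomorphism.
\end{thm}

\begin{proof}
Consider the $\infty$-category of pairs $(\mathcal X,\xi)$, where
$\mathcal X\in\Sat(U)$ and $\xi:\mathcal X_W\to\cC_W$ is an equivalence.
Its morphisms are functors compatible with the maps to $\cC_W$. Consider
also the similar pairs $(\mathcal Y,\eta)$ over $V$. By (S3), gluing
along $\eta^{-1}\xi$ is a functor of these two variables with values in
$\Sat(S)$.

Let $\varphi,\psi\in\Aut(\cC_W)$. By Lemma \ref{lem:extend} we can extend
$\varphi^{-1}$ to a functor $a:\cC_U\to\cC_U$, and $\psi$ to a functor
$b:\cC_V\to\cC_V$. These define morphisms of pairs
$$a:(\cC_U,\mathrm{id})\to(\cC_U,\varphi),\qquad
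b:(\cC_V,\mathrm{id})\to(\cC_V,\psi^{-1}).$$
Gluing gives a commutative square
$$\begin{CD}
\cC @>(a,1)>> \cC^\varphi\\
@V(1,b)VV @VV(1,b)V\\
\cC^\psi @>(a,1)>> \cC^{\psi\varphi}.
\end{CD}$$
Its horizontal arrows are equivalences over $V$, and its vertical arrows
are equivalences over $U$. By Theorem \ref{thm:exchange},
$[\cC]+[\cC^{\psi\varphi}]=[\cC^\varphi]+[\cC^\psi]$. This says that
$\partial(\psi\varphi)=\partial(\psi)+\partial(\varphi)$.
\end{proof}

\begin{thm}\label{thm:nil}
Let $S=U_1\cup\dots\cup U_n$ be an open covering of a regular scheme. Let
$\cA,\cB$ be geometric $S$-categories such that
$\cA_{U_m}\simeq\cB_{U_m}$ for each $m$. Then $([\cA]-[\cB])^n=0$ in
$\KK(S)$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:extend} the class $[\cA]-[\cB]$ lies in $F_{S-U_m}$ for
every $m$. By Corollary \ref{cor:supports} its $n$-th power lies in
$F_\emptyset=0$.
\end{proof}

\subsection{The Cayley cubic}
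We now show that both theorems fail for a normal surface. First we need
an additive invariant.

Let $S$ be a connected scheme of finite type over $\mathbb C$, and let
$\cA\in\Sat(S)$. For $E,F\in\cA$ the complex of morphisms
$\mathcal Hom_S(E,F)$ is perfect. Denote its rank by $\chi(E,F)$. This is
a bilinear form on $K_0(\cA)$. Let $r(\cA)$ be the rank of its reduction
modulo $2$.

\begin{lemma}\label{lem:rank}
The number $r(\cA)$ is finite, and $r$ defines a homomorphism of groups
$\KK(S)\to\mathbb Z$ with $r(1)=1$.
\end{lemma}

\begin{proof}
Choose a closed point $s\in S$. Then $\chi$ is pulled back from the Euler
form of the saturated $\mathbb C$-linear category $\cA_s$. By the
Riemann--Roch theorem of [Sh], this Euler form factors through a bilinear
pairing of finite dimensional Hochschild homology groups. So the integer
matrices $(\chi(E_a,F_b))$ have bounded rank over $\mathbb Q$, and hence
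also modulo $2$.

Let $\cC=\langle\cA,\cB\rangle$, so that $\Hom(\cB,\cA)=0$. Since $\cA$
is admissible, we also have $\cC=\langle\cA^\perp,\cA\rangle$. Decompose
$K_0(\cC)$ as $K_0(\cA)\oplus K_0(\cB)$ in the first argument of $\chi$,
and as $K_0(\cA)\oplus K_0(\cA^\perp)$ in the second. Then $\chi$ is
block diagonal, and its first block is the form of $\cA$. The right
adjoint of the inclusion $\cB\subset\cC$ has kernel $\cA$, so it
restricts to an equivalence $\cA^\perp\to\cB$. By adjunction this
identifies the second block with the form of $\cB$. Hence
$r(\cC)=r(\cA)+r(\cB)$.

Finally, on $\Perf(S)$ we have
$\chi(E,F)=\operatorname{rk}E\cdot\operatorname{rk}F$, so $r(1)=1$.
\end{proof}

Let $T=\operatorname{Spec}\mathbb C[t_1^{\pm1},t_2^{\pm1}]$, let $\iota$
be the inversion of this torus, and put $S=T/\iota$. This is the affine
Cayley cubic $x^2+y^2+z^2-xyz=4$. Its singularities are four nodes, the
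images of the fixed points $(\pm1,\pm1)$ of $\iota$. We denote both the
fixed points and their images by $p_1,\dots,p_4$, with $p_1=(-1,-1)$. Put
$$U=S-\{p_1\},\qquad V=S-\{p_2,p_3,p_4\},\qquad W=U\cap V.$$

\begin{lemma}\label{lem:sign}
There is a homomorphism $\epsilon:\Pic W\to\{\pm1\}$ which is trivial on
the images of $\Pic U$ and $\Pic V$, and there is a line bundle $L$ on
$W$ with $L^{\otimes2}\simeq\cO_W$ and $\epsilon(L)=-1$.
\end{lemma}

\begin{proof}
Line bundles on $W$ are the same as $\iota$-equivariant line bundles on
$T^\circ=T-\{p_1,\dots,p_4\}$. We have $\Pic T^\circ=0$, and the units on
$T^\circ$ are the monomials $ct_1^at_2^b$. So a line bundle $M$ on $W$ is
given by an involution $f\mapsto u\cdot\iota^*f$ of $\cO_{T^\circ}$,
where $u=\pm t_1^at_2^b$. A change of trivialization multiplies $u$ by
$\iota^*v/v$ for a unit $v$, and this does not change the values of $u$
at the fixed points. Thus $\epsilon_m(M)=u(p_m)$, $m=1,\dots,4$, are well
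defined homomorphisms to $\{\pm1\}$. From the form of $u$ we see that
\begin{equation}\label{product}
\epsilon_1\epsilon_2\epsilon_3\epsilon_4=1.
\end{equation}

Suppose that $M$ extends to a line bundle across $p_m\in S$. A local
generator of the extension gives an invertible function $f$ on a
punctured neighbourhood of $p_m\in T$ with $u\cdot\iota^*f=f$. Since $T$
is a smooth surface, $f$ extends to a unit at $p_m$. Hence $u(p_m)=1$.

Put $\epsilon=\epsilon_1$. It is trivial on the image of $\Pic V$ because
$p_1\in V$. It is trivial on the image of $\Pic U$ by \eqref{product},
because $p_2,p_3,p_4\in U$.

Let $L$ correspond to $u=t_1$. Then $\epsilon(L)=-1$. Its square is
trivial, since $t_1^2=\iota^*v/v$ for $v=t_1^{-1}$.
\end{proof}

Let $\varphi$ be the autoequivalence $(\cdot)\otimes L$ of $\Perf(W)$,
and put $\cP=\Perf(S)^\varphi$.

\begin{thm}\label{thm:cayley}
The class $x=1-[\cP]\in\KK(S)$ has infinite order, restricts to zero on
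$U$ and on $V$, and satisfies $x^2=2x$. In particular, $x$ is not
nilpotent, and the clutching map of $\Perf(S)$ is not a homomorphism.
Both assertions remain true in $\KK(S)\otimes\mathbb Q$.
\end{thm}

\begin{proof}
By (S3), an object of $\cP$ consists of perfect complexes $E_U$ on $U$
and $E_V$ on $V$, with an isomorphism $E_U|_W\otimes L\simeq E_V|_W$. Let
$n$ be their common rank. Taking determinants [KM] we get
$$L^{\otimes n}\simeq(\det E_V)|_W\otimes(\det E_U)^{-1}|_W .$$
By Lemma \ref{lem:sign}, $(-1)^n=\epsilon(L^{\otimes n})=1$. So every
object of $\cP$ has even rank. The form $\chi$ of $\cP$ can be computed
over $U$, where it is the product of the ranks. Hence $r(\cP)=0$ and
$r(x)=1$. By Lemma \ref{lem:rank} the class $x$ has infinite order.

The restrictions of $x$ to $U$ and $V$ vanish by construction. The
category $\cP\otimes\cP$ is obtained by clutching with
$L^{\otimes2}\simeq\cO_W$. So $[\cP]^2=1$, which gives $x^2=2x$. It
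follows that $x^n=2^{n-1}x$ has infinite order for all $n\geq1$.

Finally, $\partial(\varphi^2)=0$, whereas $2\partial(\varphi)=-2x$.
\end{proof}

\begin{cor}\label{cor:nodescent}
Let $S$ be the affine Cayley cubic, and let $E$ and $c$ be as in
Lemma \ref{lem:descent}. Then $2c(\cP)=2c(\Perf(S))$ in $\pi_0E(S)$,
although $2[\cP]\neq2[\Perf(S)]$ in $\KK(S)\otimes\mathbb Q$. In
particular, neither $K^{(2)}$ nor $K^{(2)}\otimes\mathbb Q$ satisfies
Zariski descent, whether as a presheaf of spectra or of connective
spectra.
\end{cor}

\begin{proof}
Since $\varphi^2\simeq\mathrm{id}$, the equality follows from
Lemma \ref{lem:descent}. The inequality is Theorem \ref{thm:cayley}. If
$E=K^{(2)}$ or $E=K^{(2)}\otimes\mathbb Q$ satisfied descent in either
sense, then $\Omega^\infty E$ would be a sheaf, and the two statements
would contradict each other.
\end{proof}

\end{document}
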